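\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\so}{\mathfrak{s}}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Stab}{{\rm Stab}}
\newcommand{\IRS}{{\rm IRS}_\infty}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{A zero-one law for Bernoulli shifts over groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowen proved that base entropy is an invariant of Bernoulli shifts over sofic groupoids, and hence of non-free Bernoulli shifts with sofic stabilizer distribution. We study the isomorphism problem without soficity. Over an ergodic groupoid that is not strongly ergodic, either base entropy is a complete invariant or all nontrivial Bernoulli shifts are isomorphic. Over an arbitrary ergodic aperiodic groupoid, either all nontrivial Bernoulli shifts are isomorphic or base entropy is a complete invariant below a positive threshold. For a generic infinite-index invariant random subgroup of a free group, they are all isomorphic. We also determine when one non-free Bernoulli shift factors onto another.
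\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper grew out of a question of Benjy Weiss: is the Shannon entropy of the base an invariant of a non-free Bernoulli shift? Bowen developed entropy theory for sofic groupoids and used it to answer the question affirmatively when the stabilizer distribution is sofic \cite[Theorem 13.2]{Bo14}. It is now known that some hypothesis is needed. Our purpose is to find out what forms the classification can take when soficity is dropped.

Let $G$ be a countable group and $\Sub_G$ its compact space of subgroups. An \emph{invariant random subgroup} (IRS) is a conjugation-invariant Borel probability measure $\eta$ on $\Sub_G$. It has \emph{infinite index} if almost every subgroup does. Given a standard probability space $(K,\kappa)$, sample $H$ from $\eta$ and label the points of $G/H$ independently with law $\kappa$. The resulting action of $G$ is the \emph{non-free Bernoulli shift} over $\eta$ with base $(K,\kappa)$. Its \emph{base entropy} $H(K)$ is the Shannon entropy of $\kappa$, taken to be $+\infty$ if $\kappa$ is not purely atomic. The shift is \emph{nontrivial} if $H(K)>0$. Ordinary Bernoulli shifts correspond to $\eta=\delta_{\{e\}}$.

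Equal base entropy implies isomorphism. This is due to Ornstein for $\Z$ \cite{Or70}, to Seward for all infinite groups \cite{Se22}, and to Weiss for non-atomic ergodic $\eta$ (see \cite[\S13]{Bo14} and \cite{BHI18}). In the other direction, Seward showed that the Rokhlin entropy of a Bernoulli shift of finite base entropy is the minimum of the base entropy and a constant depending only on $\eta$ \cite{Se19,Se18}. That constant is infinite for some non-sofic $\eta$ \cite{BC25}. When it vanishes, Rokhlin entropy gives no information. Finally, using OpenAI's counterexample to Kaplansky's direct finiteness conjecture \cite{OAI26}, Burton found a group over which the uniform Bernoulli shifts on $n$ and $n^2$ symbols are isomorphic for some $n>1$ (see the account in \cite{Sh26}).

Our main result is that, in the absence of strong ergodicity, one such coincidence forces all the others.

\begin{thm}\label{thm:A}
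Let $\eta$ be an IRS of a countable group $G$ such that $G\curvearrowright(\Sub_G,\eta)$ is ergodic but not strongly ergodic. Exactly one of the following holds.
\begin{enumerate}
\item Two nontrivial Bernoulli shifts over $\eta$ are isomorphic if and only if their base entropies agree.
\item All nontrivial Bernoulli shifts over $\eta$, including those of infinite base entropy, are isomorphic.
\end{enumerate}
\end{thm}

For these $\eta$, soficity in Bowen's theorem can therefore be replaced by a condition that is also necessary, such as the non-isomorphism of the uniform shifts on two and four symbols. For a general ergodic IRS we obtain the following.

\begin{thm}\label{thm:B}
Let $\eta$ be an ergodic IRS of infinite index, and let $B_t$ denote the Bernoulli shift over $\eta$ with base entropy $t$. There are a number $c(\eta)\in[0,\infty]$ and a subgroup $\Lambda(\eta)\le\R$ such that:
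\begin{enumerate}
\item if $0<a<c(\eta)$ and $a<b\le\infty$, then $B_a\not\cong B_b$;
\item if $c(\eta)<a<b<\infty$, then $B_a\cong B_b$ if and only if $b-a\in\Lambda(\eta)$;
\item $c(\eta)=0$ if and only if all the $B_t$ with $0<t\le\infty$ are isomorphic;
\item if $\eta$ is sofic, then $c(\eta)=\infty$.
\end{enumerate}
\end{thm}

In particular, over any countably infinite group the nontrivial Bernoulli shifts form either one isomorphism class or continuum many.

Next we show that the conclusion of Bowen's theorem is exceptional. For a finitely generated group $F$, let $\IRS(F)$ be the set of infinite-index IRS's with the weak* topology. It is compact and convex, since finite-index subgroups are isolated in $\Sub_F$.

\begin{thm}\label{thm:C}
Let $F$ be a free group of finite rank at least $2$. There is an open dense set $O\subset\IRS(F)$ such that every $\eta\in O$ which is ergodic but not strongly ergodic satisfies alternative (2) of Theorem \ref{thm:A}. These $\eta$ form a residual subset of $\IRS(F)$.
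\end{thm}

For factor maps there is a complete answer. Its second half extends Bowen's theorem for non-amenable groups \cite{Bo19}.

\begin{thm}\label{thm:D}
Let $\eta$ be an ergodic IRS of infinite index. If some nontrivial Bernoulli shift over $\eta$ has a hyperfinite orbit relation, then $B_a$ factors onto $B_b$ if and only if $a\ge b$. Otherwise all nontrivial Bernoulli shifts over $\eta$ factor onto each other.
\end{thm}

The threshold $c$ measures when a Bernoulli shift is a direct factor of one with smaller base entropy. It is modeled on Seward's threshold for Rokhlin entropy, and the pair $(c,\Lambda)$ on Leavitt's module type of a ring \cite{Le62}. To prove Theorem \ref{thm:A} we restrict such a direct factor to a small, almost invariant set. The restricted decoding makes errors, so the usual Eilenberg--Mazur infinite product argument does not apply. Proposition \ref{prop:criterion} is a form of that argument which tolerates the errors.

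Two problems are left open. We do not prove the zero-one law for strongly ergodic $\eta$, a case that includes $\delta_{\{e\}}$. By Theorem \ref{thm:B}, what is missing is the implication $c>0\Rightarrow\Lambda=\{0\}$. We also do not know whether vanishing Rokhlin entropy implies $c=0$.

\subsection{Organization}
Conventions are fixed in \S\ref{sec:groupoids}, and \S\ref{sec:bernoulli} collects what we need from Ornstein theory. In \S\ref{sec:direct} we study direct factors, in \S\ref{sec:zero-one} we prove the zero-one law for groupoids, and \S\ref{sec:factors} concerns factor maps. The four theorems above are deduced in \S\ref{sec:non-free}. Only Theorem \ref{thm:C} depends on \cite{OAI26}.

\section{Discrete groupoids and their extensions}\label{sec:groupoids}

Let $(\sH,\nu)$ be a discrete probability-measure-preserving (pmp) groupoid with unit space $\sH^0$, source map $\so$ and range map $\ra$. Null sets are ignored throughout. A \emph{bisection} is a Borel set $f\subset\sH$ on which $\so$ and $\ra$ are injective. For $u\in\so(f)$, the arrow of $f$ with source $u$ is $fu$, and its range is $f\cdot u$. The bisections with source and range $\sH^0$ form the full group $[\sH]$. Fix a countable subgroup $\Theta\le[\sH]$ whose elements cover $\sH$ \cite[Lemma 10.2]{Bo14}.

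The groupoid is \emph{ergodic} if $\Theta$ acts ergodically on $\sH^0$, and \emph{aperiodic} if almost every $\so^{-1}(u)$ is infinite. Suppose $\sH$ is ergodic and $\nu$ is non-atomic. Then:
\begin{itemize}
\item any two sets of equal measure are the source and range of a bisection;
\item any non-null set is both source and range of a bisection that induces an aperiodic transformation.
\end{itemize}
These facts are standard for the orbit relation \cite{KM04}, and they lift to $\sH$ by the Lusin--Novikov theorem.

An \emph{extension} will mean a pmp class-bijective extension of $\sH$, identified with its unit space. Thus it is a standard probability space $(X,\mu)$ with a measure-preserving map $\pi:X\to\sH^0$ and a measure-preserving action of the arrows between the fibers of $\pi$. Isomorphisms and factor maps are required to cover the identity of $\sH$. Products, finite or countable, are relatively independent products over $\sH^0$.

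We identify a factor of $X$ with a $\Theta$-invariant sigma-algebra containing the one generated by $\pi$. The notation $X=U\times R$ means that the factors $U$ and $R$ are independent over $\sH^0$ and together generate. In this case $U$ is a \emph{direct factor} of $X$.

\section{Bernoulli shifts}\label{sec:bernoulli}

Let $(K,\kappa)$ be a standard probability space and $A\subset\sH^0$ a Borel set. Put $I_A(u)=\so^{-1}(u)\cap\ra^{-1}(A)$. Let $B(K;A)$ be the extension whose fiber over $u$ is $(K,\kappa)^{I_A(u)}$, with an arrow $h$ acting by $(h\omega)(g)=\omega(gh)$. The \emph{Bernoulli shift} is $B(K):=B(K;\sH^0)$. It is generated, together with $\pi$, by the translates of its \emph{coordinate} $\xi_K(u,\omega)=\omega(u)$. Note that
$$B(K)=B(K;A)\times B(K;A^c).$$

\begin{lem}\label{lem:ornstein}
Let $\sH$ be ergodic and aperiodic.
\begin{enumerate}
\item Up to isomorphism, $B(K)$ depends only on $t=H(K)$. We denote it by $B_t$.
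\item For a finite or countable family $t_n\in[0,\infty]$, $\prod_nB_{t_n}\cong B_{\sum_nt_n}$.
\item If $\nu$ is non-atomic and $\nu(A)>0$, then $B(K;A)\cong B_{\nu(A)H(K)}$.
\end{enumerate}
\end{lem}

This is essentially known; see \cite{BHI18} for equivalence relations. The argument goes back to Stepin \cite{St75}.

\begin{proof}
Let $H(K)=H(L)$. Suppose first that $\nu$ is non-atomic and $\nu(A)>0$. Choose a bisection $\theta$ from $A$ to $A$ that induces an aperiodic transformation. Left multiplication by $\theta$ permutes each $I_A(u)$, has infinite orbits, and commutes with right multiplication. Ornstein's theorems \cite{Or70} give an isomorphism $\Phi:K^\Z\to L^\Z$ of Bernoulli shifts. The formula
$$\omega'(h)=\Phi\big((\omega(\theta^nh))_{n\in\Z}\big)_0$$
then defines an isomorphism $B(K;A)\cong B(L;A)$. Taking $A=\sH^0$ gives (1) in this case.

If $\nu$ has an atom, it is carried by a single orbit, with $n$ points say. An extension is then determined by the action of an isotropy group $\Gamma$ on one fiber. The group $\Gamma$ is infinite, and for $B(K)$ this action is the Bernoulli shift over $\Gamma$ with base $K^n$. So (1) follows from Seward's theorem \cite{Se22} that Bernoulli shifts of equal base entropy over an infinite group are isomorphic.

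Statement (2) follows from (1), because Shannon entropy is countably additive under products.

For (3), suppose $\nu(A)=1/n$. Choose a partition $A_1,\dots,A_n$ of $\sH^0$ and bisections $f_j$ with source $A_j$ and range $A$. For any base $L$, the relabeling
\begin{equation}\label{eq:regroup}
\omega'(h)=\text{the $j$-th component of }\omega(f_jh)\qquad(\ra(h)\in A_j)
\end{equation}
is an isomorphism $B(L^n;A)\cong B(L)$. Taking $H(L)=H(K)/n$ gives
$$B(K;A)\cong B(L^n;A)\cong B_{H(K)/n}.$$
An arbitrary non-null $A$ is a countable disjoint union of sets whose measures are reciprocals of integers, so (2) completes the proof.
\end{proof}

\section{Direct factors}\label{sec:direct}

In this section $\sH$ is ergodic and aperiodic.

\begin{defn}
With the convention $\inf\emptyset=\infty$, set
\begin{align*}
c(\sH)&=\inf\{a>0:\ B_b\text{ is a direct factor of }B_a\text{ for some }b\in(a,\infty)\},\\
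\Lambda(\sH)&=\{b-a:\ a,b\in(0,\infty),\ B_a\cong B_b\}.
\end{align*}
By Lemma \ref{lem:ornstein}(2), $\Lambda(\sH)$ is a subgroup of $\R$.
\end{defn}

\begin{thm}\label{thm:threshold}
Statements (1)--(3) of Theorem \ref{thm:B} hold for Bernoulli shifts over $\sH$, with $c=c(\sH)$ and $\Lambda=\Lambda(\sH)$.
\end{thm}

We need a lemma and a criterion for isomorphism with $B_\infty$.

\begin{lem}\label{lem:iterate}
Let $c<a<\infty$ and $b<\infty$. There is an extension $Y$ with $B_a\cong B_b\times Y$ and $Y\times B_\infty\cong B_\infty$.
\end{lem}

\begin{proof}
There are $a_0<a$, $d>0$ and $Y_0$ with $B_{a_0}\cong B_{a_0+d}\times Y_0$. Multiplying by $B_{a-a_0}$ gives $B_a\cong B_a\times B_d\times Y_0$. By induction, $B_a\cong B_a\times B_{nd}\times Y_0^n$ for every $n$. Taking $nd>b$ yields $Y$ with $B_a\cong B_b\times Y$. Then
$$Y\times B_\infty\cong Y\times B_b\times B_\infty\cong B_a\times B_\infty\cong B_\infty.\qedhere$$
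\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that for all $s,\delta>0$ and every finite probability space $K$ there is an extension $\Omega$ with two decompositions
$$\Omega=B(K)\times R=U\times R',\qquad U\cong B_s,\quad R\cong R'\cong B_\infty,$$
such that $\xi_K$ agrees with a $U$-measurable function outside a set of measure less than $\delta$. Then $B_a\cong B_\infty$ for every $a>0$.
\end{prop}

\begin{proof}
{\bf Claim.} If $E\cong B_\infty$ and $s>0$, there are decompositions $E=U^{(k)}\times R^{(k)}$ with $U^{(k)}\cong B_s$ and $R^{(k)}\cong B_\infty$ such that $\EE[\phi\mid U^{(k)}]\to\phi$ in $L^2$ for every $\phi\in L^2(E)$.

\smallskip
To see this, take $E=B(\{0,1\}^\N)$ with the uniform product measure on the base. Then $E$ is the product of $B(\{0,1\}^k)$ and a copy of $B_\infty$. Apply the hypothesis with $K=\{0,1\}^k$ and $\delta=1/k$. Identify $\Omega$ with $E$ by an isomorphism that is the identity on $B(K)$. This transports $U$ and $R'$ to factors $U^{(k)}$ and $R^{(k)}$ of $E$. The sets $D\subset E$ with
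$$\lim_{k\to\infty}\ \inf_{D'\in U^{(k)}}\mu(D\vartriangle D')=0$$
form a $\Theta$-invariant sigma-algebra. Both $\pi$ and every binary digit of the coordinate of $E$ are measurable with respect to it. So it contains every measurable set, which proves the claim.

\smallskip
Fix $0<a<\infty$ and $E\cong B_\infty$. Let $\phi_1,\phi_2,\dots$ list a countable dense subset of $L^2(E)$, each element appearing infinitely often. Starting from $R_0=E$, we construct decompositions
$$R_{n-1}=U_n\times R_n,\qquad U_n\cong B_{a2^{-n}},\quad R_n\cong B_\infty,$$
such that $\phi_n$ is within $1/n$ of $L^2(U_1\times\dots\times U_n)$.

At step $n$ we have $E=V\times R_{n-1}$, where $V=U_1\times\dots\times U_{n-1}$. Approximate $\phi_n$ within $1/(2n)$ by a finite sum $\sum_iv_ir_i$, with $v_i\in L^\infty(V)$ and $r_i\in L^\infty(R_{n-1})$. By the claim applied to $R_{n-1}$, we can choose $U_n$ and $R_n$ so that
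$$\sum_i\|v_i\|_\infty\,\big\|r_i-\EE[r_i\mid U_n]\big\|_2<\frac1{2n}.$$
The function $\sum_iv_i\EE[r_i\mid U_n]$ is the required approximation.

The factors $U_n$ are jointly independent over $\sH^0$, and they generate $E$ by the choice of the $\phi_n$. Hence $E\cong\prod_{n\ge1}B_{a2^{-n}}\cong B_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
(1) If $B_a\cong B_b$ with $a<b\le\infty$, then $B_{b'}$ is a direct factor of $B_a$ for every $b'\in(a,b)$. So $a\ge c$.

(2) One implication is the definition of $\Lambda$. Conversely, let $t=b-a\in\Lambda$, so that $B_s\cong B_{s+t}$ for some finite $s$. By Lemma \ref{lem:iterate},
$$B_a\cong B_s\times Y\cong B_t\times B_s\times Y\cong B_t\times B_a\cong B_b.$$

(3) If all the $B_t$ are isomorphic, then $c=0$. Conversely, suppose $c=0$. Given $s>0$ and a finite base $K$, Lemma \ref{lem:iterate} gives
$$B_s\times B_\infty=B(K)\times(Y\times B_\infty),$$
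where $B(K)$ is a factor of $B_s$ and $Y\times B_\infty\cong B_\infty$. So Proposition \ref{prop:criterion} applies.
\end{proof}

\section{The zero-one law}\label{sec:zero-one}

A sequence of Borel sets $A_k\subset\sH^0$ is \emph{asymptotically invariant} if $\nu(A_k\vartriangle\theta\cdot A_k)\to0$ for every $\theta\in\Theta$. This does not depend on the choice of $\Theta$. An ergodic groupoid is \emph{strongly ergodic} if $\nu(A_k)(1-\nu(A_k))\to0$ for every such sequence. If $\sH$ is ergodic but not strongly ergodic, then $\nu$ is non-atomic and so $\sH$ is aperiodic.

\begin{thm}\label{thm:zero-one}
If $\sH$ is ergodic but not strongly ergodic, then $c(\sH)\in\{0,\infty\}$. Hence the shifts $B_t$ with $0<t\le\infty$ are either pairwise non-isomorphic or all isomorphic.
\end{thm}

We use the following standard fact (compare \cite{JS87}).

\begin{lem}\label{lem:almost}
Under this hypothesis, for every $t\in[0,1]$ there is an asymptotically invariant sequence with $\nu(A_k)=t$ for all $k$.
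\end{lem}

\begin{proof}
Let $T$ be the set of limits of $\nu(A_k)$ along asymptotically invariant sequences. It contains some $t_0\in(0,1)$. It is closed by a diagonal argument, and is preserved by $t\mapsto1-t$.

It is also closed under multiplication. Indeed, let $(A_k)$ and $(A'_k)$ realize $t$ and $t'$. Every weak limit of $1_{A'_k}$ is invariant, so $1_{A'_k}\to t'$ weakly. If $m(k)$ grows quickly enough, then $A_k\cap A'_{m(k)}$ realizes $tt'$.

Thus $T$ contains the numbers $(1-t_0^i)^j$, which are dense in $[0,1]$. So $T=[0,1]$. Since $\nu$ is non-atomic, changing $A_k$ on sets of measure tending to zero makes its measure exactly $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero-one}]
Assume $c<\infty$. By Theorem \ref{thm:threshold}, it suffices to verify the hypothesis of Proposition \ref{prop:criterion}. So let $s,\delta>0$ and a finite base $K$ be given.

Fix a finite base $L$ with $a:=H(L)>c$, and an integer $n\ge2$ with $a/n<s$. By Lemma \ref{lem:iterate},
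$$B(L)=B(K^n)\times Y,\qquad Y\times B_\infty\cong B_\infty.$$
Let $\xi:B(L)\to K^n$ be the coordinate of the factor $B(K^n)$. There are $\theta_1,\dots,\theta_m\in\Theta$ and a Borel map $\Phi:\sH^0\times L^m\to K^n$ such that
\begin{equation}\label{eq:local}
\xi(u,\omega)=\Phi\big(u,\omega(\theta_1u),\dots,\omega(\theta_mu)\big)
\end{equation}
outside a set of measure less than $\delta/(2n)$. By Lemma \ref{lem:almost} there is a set $A$ with $\nu(A)=1/n$ such that
$$A':=\{u\in A:\ \theta_i\cdot u\in A\text{ for all }i\}$$
satisfies $\nu(A\setminus A')<\delta/(2n)$.

Put $\Omega=B(L)\times B_\infty$. It has the two decompositions
\begin{align*}
\Omega&=B(K^n;A)\times\big[B(K^n;A^c)\times Y\times B_\infty\big],\\
\Omega&=B(L;A)\times\big[B(L;A^c)\times B_\infty\big].
\end{align*}
By Lemma \ref{lem:ornstein}, both brackets are isomorphic to $B_\infty$, and $U_0:=B(L;A)\cong B_{a/n}$. Identify $B(K^n;A)$ with $B(K)$ by the relabeling \eqref{eq:regroup}.

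\smallskip
{\bf Claim.} The coordinate $\xi_K$ agrees with a $U_0$-measurable function outside a set of measure less than $\delta$.

\smallskip
For $u\in A'$, all the arrows $\theta_iu$ lie in $I_A(u)$. Let $\xi'$ equal the right side of \eqref{eq:local} on $\pi^{-1}(A')$ and a constant elsewhere. Then $\xi'$ is $U_0$-measurable, and
$$\mu\big(\{\xi\ne\xi'\}\cap\pi^{-1}(A)\big)<\delta/n.$$
By \eqref{eq:regroup}, if $\pi(x)\in A_j$ then $\xi_K(x)$ is the $j$-th component of $\xi(f_j\cdot x)$. Replacing $\xi$ by $\xi'$ in this formula gives a $U_0$-measurable function, because $U_0$ is a factor. Each $f_j$ maps $\pi^{-1}(A_j)$ onto $\pi^{-1}(A)$ and preserves measure. So the new function differs from $\xi_K$ on a set of measure less than $n\cdot\delta/n$. This proves the claim.

\smallskip
Finally, write the complement of $U_0$ as $B_{s-a/n}\times B_\infty$ and set $U=U_0\times B_{s-a/n}\cong B_s$. This verifies the hypothesis of Proposition \ref{prop:criterion}.
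\end{proof}

\section{Factor maps}\label{sec:factors}

In this section the groupoid is a pmp equivalence relation.

\begin{thm}\label{thm:factor}
Let $\cR$ be an ergodic pmp equivalence relation that is not hyperfinite. Then every nontrivial Bernoulli shift over $\cR$ factors onto $B_\infty$.
\end{thm}

As in \cite{GL09,BHI18,Bo19}, we find a forest by percolation. We then apply the map of Ornstein and Weiss \cite{OW87}. Using site percolation keeps the entropy small.

We identify a Borel graph $A\subset\cR$ of bounded degree, without loops or multiple edges, with its adjacency operator on $L^2(\cR)$. Its average degree is $D(A)=\int A^2(x,x)\,d\nu(x)$. The level set argument in the next lemma follows Thom \cite{Th15}.

\begin{lem}\label{lem:graph}
There are nonempty such graphs with $\|A\|/D(A)$ arbitrarily small. As this ratio tends to zero, $D(A)\to\infty$.
\end{lem}

\begin{proof}
We use Kesten's criterion for ergodic non-amenable relations \cite{BHI18}: there are $\theta_1,\dots,\theta_d\in[\cR]$ such that the average $T$ of their unitaries on $L^2(\cR)$ has norm less than $1$.

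Let $P=(T^*T)^k$, with $k$ so large that $\|P\|\le1/2$. This is a symmetric stochastic kernel whose nonzero entries are at least $d^{-2k}$. So at most $J=2k\log_2d+1$ of the graphs
$$A_j=\{(x,y):\ x\ne y,\ 2^{-j-1}<P(x,y)\le2^{-j}\},\qquad j\ge0,$$
are nonempty. Since $\int P(x,x)\,d\nu\le1/2$, some $j$ satisfies $2^{-j}D(A_j)\ge1/(2J)$. Entrywise $0\le A_j\le2^{j+1}P$, and hence
$$\|A_j\|/D(A_j)\le4J\|T\|^{2k}.$$
This tends to zero as $k\to\infty$. For the last statement, $D(A)\le\|A\|^2$ implies $D(A)\ge(D(A)/\|A\|)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
Choose $A$ with $D=D(A)\ge42\|A\|$ and put $p=6/D$. By Lemma \ref{lem:graph}, $p$ can be made arbitrarily small. Declare the points of each class open independently with probability $p$. This defines a Bernoulli shift with base entropy $H(p,1-p)$. Let $\cR'$ be its equivalence relation, which is ergodic \cite[\S3]{BHI18}.

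Call an edge open if both its endpoints are open. The expected number of open edges at a point is $p^2D=6p$. The expected number of these that lie on an open simple cycle is at most
$$\sum_{\ell\ge3}p^\ell\int A^\ell(x,x)\,d\nu\ \le\ \sum_{\ell\ge3}p^\ell D\|A\|^{\ell-2}\ \le\ 6p\sum_{i\ge1}7^{-i}=p.$$
Delete every edge that lies on an open cycle. What remains is a forest on the open points. Orient its edges by a Borel linear order, and let $S_i$ be the set of points with at least $i$ outgoing edges. The measures of the $S_i$ sum to at least $5p/2$.

Now work over $\cR'$ and put $s=p\log2$. By Lemma \ref{lem:ornstein}, independent uniform bits on the open points form a copy of $B_s$. Label each edge of the forest by the sum modulo $2$ of the bits at its endpoints. As there are no cycles, these labels are independent and uniform. They form the extension $\prod_iB(\{0,1\};S_i)$, which factors onto $B_{2s}$.

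We therefore have a factor map $(\Psi_0,\Psi_1):B_s\to B_s\times B_s$. Then $x\mapsto(\Psi_0\Psi_1^nx)_{n\ge0}$ is a factor map onto $B_s^\N\cong B_\infty$. Over $\cR$, this shows that $B_{H(p,1-p)+s}$ factors onto $B_\infty$. Since $p$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Non-free Bernoulli shifts}\label{sec:non-free}

Let $\eta$ be an IRS of $G$. Define a groupoid $\sH_\eta$ with unit space $(\Sub_G,\eta)$. Its arrows with source $H$ are the cosets $gH$. The range of $gH$ is $H'=gHg^{-1}$, and $(fH')(gH)=fgH$.

Each $g\in G$ defines a measure-preserving bisection $\{gH:H\in\Sub_G\}$, and these cover $\sH_\eta$. So $\sH_\eta$ is pmp, and we may take $\Theta$ to be the image of $G$. In particular, $\sH_\eta$ is ergodic or strongly ergodic exactly when $G\curvearrowright(\Sub_G,\eta)$ is. It is aperiodic exactly when $\eta$ has infinite index. The extension $B(K)$ of $\sH_\eta$ is the non-free Bernoulli shift with base $K$. We set $c(\eta)=c(\sH_\eta)$ and $\Lambda(\eta)=\Lambda(\sH_\eta)$.

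Suppose $\eta$ is ergodic of infinite index and $X$ is a nontrivial Bernoulli shift over $\eta$. Then $X$ is ergodic, and almost every point over $H$ has stabilizer $H$ \cite[\S5]{TD15}. This has two consequences.

First, a $G$-equivariant measure-preserving map $\phi$ between two such shifts is a map of extensions of $\sH_\eta$. Indeed $\Stab(x)\le\Stab(\phi x)$, and both subgroups have law $\eta$, so they are almost surely equal. Thus isomorphism of the actions is the same as isomorphism relative to $\Sub_G$.

Second, let $\cR_X$ be the orbit relation of $X$. The Bernoulli shift over $\cR_X$ with base $K$ is $X\times B(K)$. Any extension $Y$ of $\cR_X$ is an extension of $\sH_\eta$, and its product over $X$ with that Bernoulli shift is $Y\times B(K)$.

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
By the first consequence, Theorem \ref{thm:A} follows from Theorem \ref{thm:zero-one}, and Theorem \ref{thm:B}(1)--(3) from Theorem \ref{thm:threshold}.

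For (4), let $\eta$ be sofic. Suppose $B(L)\cong B_b\times Y$, where $L$ is finite and $H(L)=a$. Let $X$ be a Bernoulli shift with non-atomic base. The relation $\cR_X$ is sofic \cite[Proposition 13.5]{Bo14}. Since $X$ factors onto $B(L)$, it factors onto $Y$. The composition
$$X\times B_b\to Y\times B_b\cong B(L)\xrightarrow{\ \xi_L\ }L$$
defines a partition of entropy $a$ that generates the extension $X\times B_b$ of $\cR_X$. The sofic entropy of an extension is at most the Shannon entropy of a finite generating partition \cite[Theorem 7.5 and Lemma 12.3]{Bo14}. For this extension it equals $b$ \cite[Theorem 12.1]{Bo14}. So $b\le a$, and $c(\eta)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
If $a\ge b$, then $B_a$ factors onto $B_b$ by Lemma \ref{lem:ornstein}.

Suppose $\cR_X$ is hyperfinite for some nontrivial $X$, so that it is generated by an aperiodic transformation $T$. The transformation induced by $T$ on $X\times B_t$ is the product of $T$ with a Bernoulli shift over $\Z$ of entropy $t$. A factor map $B_a\to B_b$ induces a factor map $X\times B_a\to X\times B_b$ over $X$. Monotonicity of relative Kolmogorov--Sinai entropy gives $a\ge b$.

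Otherwise, let $0<a<\infty$ and $X=B_{a/2}$. By Theorem \ref{thm:factor} applied to $\cR_X$, the shift $B_a\cong X\times B_{a/2}$ factors onto $X\times B_\infty$, and hence onto every $B_b$.
\end{proof}

We turn to Theorem \ref{thm:C}, for which we use two further results.
\begin{itemize}
\item There are a finite field $k$, a finitely presented group $\Gamma_0$ and elements $\alpha,\beta\in k[\Gamma_0]$ with $\alpha\beta=1\ne\beta\alpha$ \cite{OAI26}.
\item The ergodic measures are dense in $\IRS(F)$ when $F$ is free of finite rank at least $2$ \cite{Bo15}.
\end{itemize}

By the Higman--Neumann--Neumann theorem, $\Gamma_0$ embeds in a two-generator group $\Gamma$. Write $\Gamma=F/N$. The subgroup $N$ has infinite index, because one-sided inverses are two-sided in a finite-dimensional algebra.

The element $q=1-\beta\alpha$ is a nonzero idempotent with $\alpha q=q\beta=0$. Multiply $q$ on the left by a scalar and a group element to obtain an element $w$ whose coefficient at the identity is $1$. Let $W$ be the support of $w$ with the identity removed, and put $m=2(2|W|+1)$. The elements $u_j=\beta^jq$ and $v_i=w\alpha^i$ satisfy
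\begin{equation}\label{eq:orthogonal}
v_iu_j=\delta_{ij}w\quad\text{in }k[\Gamma]\qquad(1\le i,j\le m).
\end{equation}
Lift $u_j$, $v_i$, $w$ and $W$ to $F$ by a section $\Gamma\to F$ that preserves the identity, keeping the same names.

Let $F_\rho$ be the ball of radius $\rho$ in $F$. Choose $\ell$ so that $F_\ell$ contains the supports of $w$ and of all the $u_j$, $v_i$ and $v_iu_j$ in $k[F]$. Define
\begin{align*}
C_\rho&=\{H\in\Sub_F:\ H\cap F_\rho=N\cap F_\rho\},\\
O&=\{\eta\in\IRS(F):\ \eta(C_\rho)<2\eta(C_{\rho+2\ell})\text{ for some }\rho\ge0\}.
\end{align*}

\begin{lem}\label{lem:open}
The set $O$ is open and dense, and $c(\eta)<\infty$ for every ergodic $\eta\in O$.
\end{lem}

\begin{proof}
The sets $C_\rho$ are clopen, so $O$ is open. They decrease to $\{N\}$, so $O$ contains every $\eta$ with $\eta(\{N\})>0$. In particular it contains $(1-t)\eta+t\delta_N$ for every $\eta$ and every $0<t<1$. Hence it is dense.

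Let $\eta\in O$ be ergodic, with $\rho$ as in the definition of $O$. Put $X=B_1$ and $X_r=\{x\in X:\Stab(x)\in C_r\}$. Since $N$ is normal, $F_\ell X_{\rho+2\ell}\subset X_\rho$. Moreover,
\begin{equation}\label{eq:ball}
g^{-1}x=h^{-1}x\iff gN=hN\qquad(x\in X_{\rho+2\ell},\ g,h\in F_\ell).
\end{equation}

Consider the graph on $X_{\rho+2\ell}$ that joins $x$ to $g^{\pm1}x$ for $g\in W$, whenever both points lie in this set. By \eqref{eq:ball} it has no loops, and its degree is at most $2|W|$. So it has a Borel proper coloring with $2|W|+1$ colors \cite{KST99}. A color class $M$ of largest measure satisfies
\begin{equation}\label{eq:mass}
m\,\mu(M)\ge2\eta(C_{\rho+2\ell})>\mu(X_\rho)>0.
\end{equation}

On each orbit $Q\subset X$, let $k[F]$ act on $k^Q$ by $(g\omega)(x)=\omega(g^{-1}x)$. Let $\omega$ be supported on $Q\cap M$. Then $u_j\omega$ is supported on $Q\cap X_\rho$. For $x\in Q\cap M$, equations \eqref{eq:orthogonal} and \eqref{eq:ball} give
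$$(v_iu_j\omega)(x)=\delta_{ij}(w\omega)(x)=\delta_{ij}\,\omega(x).$$
The last equality holds because $g^{-1}x\notin M$ for $g\in W$.

Extending functions by zero, define continuous homomorphisms
\begin{align*}
\mathbf u&:(k^m)^{Q\cap M}\to k^{Q\cap X_\rho},&\mathbf u(\omega_1,\dots,\omega_m)&=\sum_ju_j\omega_j,\\
\mathbf v&:k^{Q\cap X_\rho}\to(k^m)^{Q\cap M},&\mathbf v\omega&=\big((v_i\omega)|_{Q\cap M}\big)_{i=1}^m.
\end{align*}
We have shown that $\mathbf v\mathbf u$ is the identity. So $\omega\mapsto(\mathbf v\omega,\ \omega-\mathbf u\mathbf v\omega)$ is an isomorphism of compact groups
$$k^{Q\cap X_\rho}\to(k^m)^{Q\cap M}\times\ker\mathbf v.$$
It takes Haar measure to the product of the Haar measures. It is Borel and does not depend on a choice of root in $Q$. Therefore, with uniform measures on the bases, $B(k^m;M)$ is a direct factor of $B(k;X_\rho)$ over $\cR_X$. By \eqref{eq:mass} and Lemma \ref{lem:ornstein}(3), $c(\cR_X)<\infty$.

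Fix a finite $a>c(\cR_X)$. Lemma \ref{lem:iterate} gives $B_a\cong B_{a+2}\times Y$ over $\cR_X$. Over $\sH_\eta$ this reads $B_{a+1}\cong B_{a+2}\times Y$. Thus $c(\eta)\le a+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The first assertion follows from Lemma \ref{lem:open} and Theorem \ref{thm:zero-one}.

The ergodic measures are the extreme points of $\IRS(F)$, so they form a dense $G_\delta$. For $n\ge1$, let $O_n$ be the set of $\eta$ for which some clopen $C\subset\Sub_F$ satisfies
$$1/3<\eta(C)<2/3,\qquad \eta(C\vartriangle g\cdot C)<1/n\quad\text{for each free generator }g.$$
This set is open. It contains the midpoint of any two distinct ergodic measures, since such a midpoint has an invariant set of measure $1/2$, which can be approximated by clopen sets. Every nonempty convex open subset of $\IRS(F)$ contains two distinct ergodic measures, so $O_n$ is dense.

The ergodic measures in $O\cap\bigcap_nO_n$ therefore form a residual set, and none of them is strongly ergodic.
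\end{proof}

\begin{thebibliography}{OAI26}

\bibitem[Bo14]{Bo14} L. Bowen, \emph{Entropy theory for sofic groupoids I: the foundations}, J. Anal. Math. 124 (2014); arXiv:1210.1992.

\bibitem[Bo15]{Bo15} L. Bowen, \emph{Invariant random subgroups of the free group}, Groups Geom. Dyn. 9 (2015).

\bibitem[Bo19]{Bo19} L. Bowen, \emph{Finitary random interlacements and the Gaboriau--Lyons problem}, Geom. Funct. Anal. 29 (2019).

\bibitem[BC25]{BC25} L. Bowen and M. Chapman, \emph{Surjunctivity does not characterize cosoficity of invariant random subgroups}, preprint (2025).

\bibitem[BHI18]{BHI18} L. Bowen, D. Hoff and A. Ioana, \emph{von Neumann's problem and extensions of non-amenable equivalence relations}, Groups Geom. Dyn. 12 (2018); arXiv:1509.01723.

\bibitem[GL09]{GL09} D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. 177 (2009).

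\bibitem[JS87]{JS87} V. F. R. Jones and K. Schmidt, \emph{Asymptotically invariant sequences and approximate finiteness}, Amer. J. Math. 109 (1987).

\bibitem[KM04]{KM04} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer (2004).

\bibitem[KST99]{KST99} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).

\bibitem[Le62]{Le62} W. G. Leavitt, \emph{The module type of a ring}, Trans. Amer. Math. Soc. 103 (1962).

\bibitem[OAI26]{OAI26} OpenAI, \emph{A counterexample to Kaplansky's direct-finiteness conjecture in characteristic two}, preprint (2026), github.com/openai/math.

\bibitem[Or70]{Or70} D. Ornstein, \emph{Bernoulli shifts with the same entropy are isomorphic}, Adv. Math. 4 (1970); \emph{Two Bernoulli shifts with infinite entropy are isomorphic}, Adv. Math. 5 (1970).

\bibitem[OW87]{OW87} D. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Anal. Math. 48 (1987).

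\bibitem[Se18]{Se18} B. Seward, \emph{Weak containment and Rokhlin entropy}, Geom. Funct. Anal. 28 (2018).

\bibitem[Se19]{Se19} B. Seward, \emph{Krieger's finite generator theorem for actions of countable groups II}, J. Mod. Dyn. 15 (2019).

\bibitem[Se22]{Se22} B. Seward, \emph{Bernoulli shifts with bases of equal entropy are isomorphic}, J. Mod. Dyn. 18 (2022).

\bibitem[Sh26]{Sh26} D. Shlyakhtenko, \emph{Entropy for free group actions and rigidity of Connes--St{\o}rmer shifts}, arXiv:2612.38105.

\bibitem[St75]{St75} A. M. Stepin, \emph{Bernoulli shifts on groups}, Dokl. Akad. Nauk SSSR 223 (1975).

\bibitem[Th15]{Th15} A. Thom, \emph{A remark about the spectral radius}, Int. Math. Res. Not. (2015).

\bibitem[TD15]{TD15} R. D. Tucker-Drob, \emph{Weak equivalence and non-classifiability of measure preserving actions}, Ergodic Theory Dynam. Systems 35 (2015); arXiv:1202.3101.

\end{thebibliography}
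\end{document}
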